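# A short proof of the Gravner–Tracy–Widom theorems on growth in a random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravner, Tracy and Widom studied a growing interface whose update probabilities vary randomly from site to site. They found its asymptotic shape and showed that, in the pure regime, its fluctuations are normal on the scale $t^{1/2}$, but follow the Tracy–Widom law on the scale $t^{1/3}$ once the environment is fixed. We give a short, self-contained proof of all three results. An induction on the number of rows yields a contour integral formula for the height distribution. One explicit lemniscate then serves as a descent contour for every environment, and the quenched centering is a sum of independent random variables.

*Keywords:* growth model, random environment, time constant, Tracy–Widom distribution, lemniscate.

## 1. Introduction

Oriented digital boiling is one of the few growth models that remain exactly solvable in the presence of disorder. Its height function starts from $h_0(0)=0$ and $h_0(x)=-\infty$ for $x\ne0$. At each step, $h_{t+1}(x)$ is the larger of $h_t(x-1)$ and $h_t(x)$ plus a Bernoulli variable whose mean depends on $x$. Gravner, Tracy and Widom treated equal means in [GTW1], where they identified the model with that of Seppäläinen [Sep] and Johansson [Joh1]. They treated random means in [GTW2]. Our purpose is to reprove the three theorems of [GTW2] by a simpler method.

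We use the last passage description. Let $p_1,p_2,\dots$ be independent with distribution function $F$ on $[0,1]$. Given this *environment*, let $\varepsilon_{ij}$, $i,j\ge1$, be independent Bernoulli variables with means $p_j$. Put $H(0,n)=0$ and
$$
H(m,n)=\max_{1\le j_1\le\dots\le j_m\le n}\ \sum_{i=1}^m\varepsilon_{ij_i}.
$$
Then
$$
H(m,j)=\max_{k\le j}\,\{H(m-1,k)+\varepsilon_{mk}\},\tag{1.1}
$$
so the height function may be realized as $h_t(x)=H(t-x,x+1)$ for $0\le x\le t$.

Fix $\alpha>0$, and write $n=\lfloor\alpha m\rfloor$ and $H=H(m,n)$. Brackets $\langle\,\cdot\,\rangle$ denote the average over a variable $p$ with distribution $F$, and $b$ is the essential supremum of $p$. We exclude the trivial case $b=0$, in which $H=0$. For $b<1$ and $b\le v\le1$, set
$$
\alpha_v=\Big\langle\frac{p(1-p)}{(v-p)^2}\Big\rangle^{-1},\qquad
\ell_v(\alpha)=v+\alpha(1-v)\Big\langle\frac p{v-p}\Big\rangle .
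$$
The critical values are $\alpha_c'=\alpha_b\ge0$ and $\alpha_c=\alpha_1$. The map $v\mapsto\alpha_v$ is continuous and strictly increasing, so each $\alpha\in[\alpha_c',\alpha_c]$ equals $\alpha_a$ for exactly one $a\in[b,1]$.

**Theorem 1.** *As $m\to\infty$, $H/m$ converges almost surely to a constant $c(\alpha)$. This constant is $1$ when $b=1$. When $b<1$,*
$$
c(\alpha)=\begin{cases}\ell_b(\alpha),&\alpha\le\alpha_c',\\ \ell_a(\alpha),&\alpha_c'\le\alpha\le\alpha_c,\\ 1,&\alpha_c\le\alpha.\end{cases}
$$

The other two theorems concern the *pure regime*, in which $b<1$ and $\alpha_c'<\alpha<\alpha_c$. In this regime $b<a<1$.

**Theorem 2.** *In the pure regime,*
$$
\frac{H-\ell_a(\alpha)\,m}{\sqrt{\alpha m}}\ \xrightarrow{\ d\ }\ N(0,\tau^2),\qquad \tau^2=\operatorname{Var}\Big(\frac{(1-a)p}{a-p}\Big).
$$

The Tracy–Widom law [TW] has the continuous distribution function
$$
F_2(s)=\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{(0,\infty)^k}\det\Big[\int_0^\infty \operatorname{Ai}(s+x_i+y)\operatorname{Ai}(s+x_j+y)\,dy\Big]_{i,j=1}^k dx.\tag{1.2}
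$$

**Theorem 3.** *In the pure regime, let*
$$
G_n=am+(1-a)\sum_{j=1}^n\frac{p_j}{a-p_j},\qquad
\kappa=\alpha\Big\langle\frac{p(1-p)}{(a-p)^3}\Big\rangle,\qquad
g_0=\big(a^2(1-a)^2\kappa\big)^{-1/3}.
$$
*Then, for almost every environment and all real $s$,*
$$
P\big(H\le G_n+s\,g_0^{-1}m^{1/3}\ \big|\ p_1,\dots,p_n\big)\longrightarrow F_2(s).
$$

In [GTW2] the centering is defined through the root of a random algebraic equation. Remark 1 at the end shows that Theorem 3 holds with that centering too.

The original proof of Theorem 1 solves a variational problem by successive approximations. The proof of Theorem 3 starts from a Toeplitz determinant, obtained from Young tableaux, and applies the Borodin–Okounkov identity. It then controls random steepest descent curves through a random saddle point, so that the estimates of [GTW1] can be adapted. Theorem 2 requires a further analysis of the saddle point through the empirical process.

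Lin and Seppäläinen [LS] later derived Theorem 1 from a stationary particle system, and Emrah [Emr] studied shapes and steepest descent curves for inhomogeneous corner growth. Betea, Nazarov, Nikitin and Scrimshaw [BNNS] obtained edge asymptotics for the underlying measure on partitions when the parameters follow piecewise smooth profiles. We know of no second proof of Theorems 2 and 3 for general $F$.

Our main observation, Lemma 4.2, is that the steepest descent curves can be replaced by the two loops of
$$
|v|^a|1-v|^{1-a}=a^a(1-a)^{1-a}.
$$
On this curve the required estimate reduces to the fact that $\operatorname{Im}(v-p)^{-1}<0$ when $\operatorname{Im}v>0$. It holds for all $p_j<a$, so the random saddle point never has to be located. Theorem 2 then follows from the ordinary central limit theorem, and Theorem 1 follows from Theorem 2 by concavity.

The remaining ingredients adapt known ideas.

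- Lemma 3.1 uses Schütz's method [Sch], extended to unequal rates in [RS]. It is a version, for distribution functions, of the transition formula of Dieker and Warren [DW, Case D]. A similar route to a Fredholm determinant appears in [Joh3].
- Series with squared Cauchy determinants, as in Lemma 3.2, are familiar from work on the exclusion process; see [Liu].
- Explicit contours, checked separately for each value of an inhomogeneity parameter, are used for another model in [BP].
- Expansion about a deterministic point, with a sum of independent variables as centering, is used for random matrices in [Joh2].

Besides the classical limit theorems, the subadditive ergodic theorem and Hadamard's inequality, we need Andréief's identity
$$
\det\Big[\int f_ig_j\,d\mu\Big]_{i,j=1}^k=\frac1{k!}\int\det[f_i(x_l)]\,\det[g_j(x_l)]\ d\mu(x_1)\cdots d\mu(x_k).\tag{1.3}
$$
It holds whenever the products $f_ig_j$ are integrable, as one sees by expanding the determinants.

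## 2. A concavity argument for the time constant

Here we deduce Theorem 1 from Theorem 2. Sections 3 and 4 make no use of this section.

**Lemma 2.1.** *For every $\alpha>0$, $H/m$ converges almost surely to a constant $c(\alpha)\in[b,1]$. The function $c$ is nondecreasing, concave and continuous.*

*Proof.* Fix positive integers $k,l$. Let $X_{N,N'}$ be the last passage value of the block with rows $Nk+1,\dots,N'k$ and columns $Nl+1,\dots,N'l$. This family is stationary under a common shift of the indices, and $0\le X_{0,N}\le Nk$. Concatenating paths gives $X_{0,N'}\ge X_{0,N}+X_{N,N'}$. Blocks with disjoint columns are independent. Under these conditions the subadditive ergodic theorem [Lig] says that
$$
H(Nk,Nl)/N\to\gamma(k,l)
$$
almost surely and in mean, for a constant $\gamma(k,l)$.

The function $\gamma$ is homogeneous. Concatenating paths and taking expectations shows that it is superadditive. Hence $c(l/k)=\gamma(k,l)/k$ is a concave nondecreasing function on the positive rationals, and it extends continuously to $(0,\infty)$. If $l/k<\alpha<l'/k$ and $N=\lfloor m/k\rfloor$, then
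$$
H(Nk,Nl)\le H\le H\big((N+1)k,(N+1)l'\big),
$$
which gives convergence for every $\alpha$.

Finally, $\sum_{i\le m}\varepsilon_{ij}\le H\le m$ for $j\le n$. Thus $p_j\le c(\alpha)\le1$ almost surely, and so $c(\alpha)\ge b$. $\square$

*Proof of Theorem 1.* The lemma settles the case $b=1$, so let $b<1$. Theorem 2 gives $c(\alpha)=\ell_a(\alpha)$ in the pure regime. Letting $\alpha\uparrow\alpha_c$ yields $c(\alpha_c)=1$, and so $c=1$ on $[\alpha_c,\infty)$.

It remains to treat $\alpha\le\alpha_c'$ when $\alpha_c'>0$. In that case $\langle p/(b-p)\rangle\le1/\alpha_c'<\infty$. Since $\partial_v\ell_v(\alpha)=1-\alpha/\alpha_v$, in the pure regime we have
$$
c(\alpha)=\min_{b<v<1}\ell_v(\alpha).
$$
For fixed $v\in(b,1)$, the concave function $c-\ell_v$ therefore has the local maximum $0$ at $\alpha_v$. It follows that $c\le\ell_v$ on all of $(0,\infty)$. Letting $v\downarrow b$ gives $c\le\ell_b$, with equality at $\alpha_c'$. As $c(0+)\ge b=\ell_b(0)$, concavity gives the reverse inequality on $(0,\alpha_c']$. $\square$

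## 3. A determinantal formula for the distribution function

In this section $m$ and $n$ are arbitrary and the $p_j$ are fixed numbers. From now on $\oint$ stands for $(2\pi\mathrm i)^{-1}\int$, and closed contours run counterclockwise.

Suppose first that the $p_j$ are distinct and lie in $(0,1)$. Define
$$
Q_j(w)=\prod_{k\le j}\Big(1-\frac{p_k}w\Big),\qquad
\varphi_i(w)=\frac1{wQ_i(w)},\qquad
\chi_j(w)=\frac{p_jQ_{j-1}(w)}w,
$$
$$
\rho_{m,x}(p,w)=\Big(\frac pw\Big)^x\Big(\frac{1-p}{1-w}\Big)^{m-x}.
$$
Observe that
$$
\varphi_i\chi_j\ \text{ has no pole other than }0\text{ if }i<j,\qquad
\varphi_j\chi_j=\frac{p_j}{w(w-p_j)}.\tag{3.1}
$$
Let $\Gamma$ be a circle that surrounds $p_1,\dots,p_n$ and $1$, with $0$ outside.

**Lemma 3.1.** *For $m\ge0$ and integers $-1\le x_1\le\dots\le x_n$,*
$$
P\big(H(m,j)\le x_j\text{ for all }j\le n\big)=\det\Big[\oint_\Gamma\rho_{m,x_j}(p_j,w)\,\varphi_i(w)\chi_j(w)\,dw\Big]_{i,j=1}^n .
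$$

*Proof.* Both sides are defined for all $x\in\mathbb Z^n$. Let $e_j$ be the $j$th unit vector and $\varepsilon=(\varepsilon_{m1},\dots,\varepsilon_{mn})$. We check that each side, denoted $U_m(x)$, has four properties.

(a) *If $m\ge1$ and $x$ is nondecreasing, then $U_m(x)=E\,U_{m-1}(x-\varepsilon)$.* For the probability this follows from (1.1). For the determinant it follows from linearity in each column and the identity
$$
(1-p)\rho_{m-1,x}+p\,\rho_{m-1,x-1}=(1-w)\rho_{m,x}+w\,\rho_{m,x}=\rho_{m,x}.
$$

(b) *If $x_j=x_{j+1}$, then $U_m(x+e_j)=U_m(x)$.* For the probability, use $H(m,j)\le H(m,j+1)$. For the determinant, use
$$
\rho_{m,x+1}-\rho_{m,x}=-\frac{1-p/w}{1-p}\,\rho_{m,x}.
$$
This shows that raising $x_j$ changes column $j$ by a multiple of column $j+1$.

(c) *If $x_1=-1$, then $U_m(x)=0$.* This is clear for the probability. In the first column of the determinant, the integrands are multiples of $(1-w)^{-m-1}\varphi_i(w)$. They are analytic outside $\Gamma$ and $O(w^{-2})$ at infinity, so the column vanishes.

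(d) *If all $x_j\ge0$, then $U_0(x)=1$.* This too is clear for the probability. In the determinant there is now no pole at $1$, so by (3.1) the matrix is triangular with unit diagonal.

We conclude by induction on $m$. By (c) and (d) we may assume $m\ge1$ and $x_1\ge0$. By (a) it suffices to show that the two sides agree at time $m-1$ at each possible value $y$ of $x-\varepsilon$. Such a vector satisfies
$$
y_i\ge-1,\qquad y_i\le y_k+1\quad(i<k).
$$
If $y$ is not nondecreasing, then $y_j=y_{j+1}+1$ for some $j$. Lowering $y_j$ by one preserves the displayed inequalities and, by (b), changes neither side. After finitely many such steps $y$ is nondecreasing, and the induction hypothesis applies. $\square$

For an integer $h\ge0$, put
$$
\Phi(v)=v^h(1-v)^{m-h}\prod_{j=1}^n\frac v{v-p_j}.
$$

**Lemma 3.2.** *Let $p_1,\dots,p_n\in[0,1)$ be arbitrary. Let $L$ and $R$ be disjoint, piecewise smooth, simple closed curves, each outside the other. Assume that $L$ surrounds $0,p_1,\dots,p_n$ and that $R$ surrounds $1$. Then*
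$$
P(H(m,n)\le h)=\sum_{k\ge0}\frac1{k!^2}\oint_{L^k}\oint_{R^k}\det\Big[\frac1{w_i-v_j}\Big]^2\ \prod_{j=1}^k\frac{\Phi(v_j)}{\Phi(w_j)}\,dw_j\,dv_j.\tag{3.2}
$$

*Proof.* We prove the formula for distinct positive $p_j$, and show that the terms with $k>n$ vanish. The general case follows by continuity in the $p_j$.

Write $Q=Q_n$ and $B(w)=w^h(1-w)^{m-h}$, so that $\Phi=B/Q$. Lemma 3.1 gives
$$
P(H(m,n)\le h)=\prod_jB(p_j)\cdot\det\Big[\oint_\Gamma\frac{\varphi_i\chi_j}B\,dw\Big].\tag{3.3}
$$
Introduce
$$
\tilde\varphi_i(w)=\frac1{w-p_i},\qquad \tilde\chi_j(w)=\frac{Q(w)}{Q'(p_j)(w-p_j)}.
$$
By partial fractions, the $\varphi_i$ are linear combinations of the $\tilde\varphi_i$. Since $\tilde\chi_j(p_i)=\delta_{ij}$, the $\tilde\chi_j$ form a basis of the span of $w^{-1},\dots,w^{-n}$, which contains the $\chi_j$. Hence there is a constant $C$ such that
$$
\det[\beta(\varphi_i,\chi_j)]=C\det[\beta(\tilde\varphi_i,\tilde\chi_j)]
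$$
for every bilinear form $\beta$. Take $\beta(\varphi,\chi)$ to be the sum of the residues of $\varphi\chi$ at $p_1,\dots,p_n$. The determinant on the left is $1$ by (3.1), and the matrix on the right is the identity. Thus $C=1$.

We may therefore replace $\varphi_i,\chi_j$ by $\tilde\varphi_i,\tilde\chi_j$ in (3.3). Absorb $B(p_j)$ into column $j$, and separate the residue at $1$ from the others. The result is $\det(I+A)$, where
$$
A_{ij}=r_j\oint_R\frac{dw}{\Phi(w)(w-p_i)(w-p_j)},\qquad r_j=\frac{B(p_j)}{Q'(p_j)}=\operatorname*{Res}_{p_j}\Phi .
$$
Expanding in principal minors and using (1.3), we get
$$
\det(I+A)=\sum_{k\ge0}\frac1{k!^2}\sum_{j_1,\dots,j_k}r_{j_1}\cdots r_{j_k}\oint_{R^k}\det\Big[\frac1{w_i-p_{j_l}}\Big]^2\prod_{i=1}^k\frac{dw_i}{\Phi(w_i)}.
$$
The terms with $k>n$ vanish because an index is repeated. The only poles of $\Phi$ inside $L$ are the $p_j$, so the residue theorem turns each sum over $j_l$ into an integral over $L$. $\square$

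## 4. The lemniscate and fluctuations

Fix $a\in(0,1)$ and let
$$
\theta(v)=a\log v+(1-a)\log(1-v),\qquad \theta'(v)=\frac{a-v}{v(1-v)}.
$$
Our contour is $\Lambda=\{v:\operatorname{Re}\theta(v)=\theta(a)\}$. We first check that it is a figure eight.

**Lemma 4.1.** *The set $\Lambda$ consists of two simple loops $L_0$ and $R_0$, each symmetric about the real axis. They meet only at $a$ and otherwise lie outside each other. The loop $L_0$ surrounds $[0,a)$ and leaves $a$ in the directions $\pm3\pi/4$. The loop $R_0$ surrounds $(a,1]$ and leaves $a$ in the directions $\pm\pi/4$. Both are smooth except for their corners at $a$, and counterclockwise along either loop*
$$
\theta'(v)\,dv=\mathrm i\,|\theta'(v)|\,|dv|.\tag{4.1}
$$

*Proof.* A point lies on $\Lambda$ exactly when, for some real $t$,
$$
|v|=ae^{(1-a)t},\qquad |1-v|=(1-a)e^{-at}.
$$
By convexity, the sum of these two radii exceeds $1$ except at $t=0$, where it equals $1$. Their difference increases strictly from $-\infty$ to $\infty$. It equals $-1$ at some $t_-<0$ and $1$ at some $t_+>0$.

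So the two circles meet exactly when $t_-\le t\le t_+$. For $t=t_-$, $0$ and $t_+$ they touch at a negative point, at $a$, and at a point greater than $1$, respectively. Otherwise they meet in two conjugate nonreal points. The ranges $[t_-,0]$ and $[0,t_+]$ give $L_0$ and $R_0$.

Smoothness and the directions at $a$ follow because $\theta'$ vanishes only at $a$, and $\theta''(a)<0$. By the maximum principle, $\operatorname{Re}\theta<\theta(a)$ inside both loops. The Cauchy–Riemann equations then give (4.1). $\square$

Now let $p_1,\dots,p_n\in[0,a)$, and define
$$
M(v)=mv+(1-v)\sum_j\frac{p_j}{v-p_j},\qquad
S(v)=\sum_j\frac{p_j(1-p_j)}{(a-p_j)(v-p_j)},\qquad
V=\sum_jp_j(1-p_j).
$$
Put $G=M(a)$, which is the centering in Theorem 3. Direct computation gives
$$
v(1-v)\frac{\Phi'(v)}{\Phi(v)}=h-M(v),\qquad M(v)-G=(v-a)\big(m-S(v)\big).
$$
Therefore
$$
\frac{\Phi'(v)}{\Phi(v)}=\frac{h-G}{v(1-v)}+\big(m-S(v)\big)\,\theta'(v).\tag{4.2}
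$$

**Lemma 4.2.** *There are constants $\eta,C>0$, depending only on $a$, such that*
$$
\Big|\frac{\Phi(v)}{\Phi(a)}\Big|^{\pm1}\le\exp\big(-\eta V|v-a|^3+C|h-G|\,|v-a|\big),
$$
*with the upper sign for $v\in L_0$ and the lower sign for $v\in R_0$.*

*Proof.* By symmetry we may assume $\operatorname{Im}v\ge0$. Integrate (4.2) from $a$ to $v$ along the upper half of the loop. This path runs counterclockwise on $L_0$ and clockwise on $R_0$. Taking real parts and using (4.1), we get
$$
\log\Big|\frac{\Phi(v)}{\Phi(a)}\Big|=(h-G)\log\Big|\frac{v(1-a)}{a(1-v)}\Big|\ \pm\int_a^v\operatorname{Im}S(z)\,|\theta'(z)|\,|dz|.
$$
The logarithm on the right is $O(|v-a|)$ on $\Lambda$. If $d$ is the diameter of $\Lambda$, then along the path
$$
\operatorname{Im}S(z)=-\operatorname{Im}z\,\sum_j\frac{p_j(1-p_j)}{(a-p_j)|z-p_j|^2}\le-\frac V{d^2}\operatorname{Im}z .
$$
It remains to bound $\int_a^v\operatorname{Im}z\,|\theta'(z)|\,|dz|$ below by a positive multiple of $|v-a|^3$. Near $a$ this holds because $\operatorname{Im}z$ and $|\theta'(z)|$ are both comparable to $|z-a|$. Away from $a$ it holds because the integral is positive and continuous in $v$. $\square$

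We can now prove a deterministic form of Theorem 3.

**Proposition 4.3.** *Let $0\le p_j\le b<a<1$, and let $n$ depend on $m$. Suppose that, as $m\to\infty$,*
$$
S(a)=m+o(m^{2/3}),\qquad -S'(a)/m\to\kappa>0.\tag{4.3}
$$
*Put $g_0=(a^2(1-a)^2\kappa)^{-1/3}$. Then $P(H(m,n)\le G+s\,g_0^{-1}m^{1/3})\to F_2(s)$ for all real $s$.*

*Proof.* Take $h=\lfloor G+s\,g_0^{-1}m^{1/3}\rfloor$, which is positive for large $m$. We use the variable $\zeta=(v-a)/\delta$, where $\delta=a(1-a)g_0m^{-1/3}$. With this choice,
$$
\kappa m\delta^3=a(1-a),\qquad \delta(h-G)\to s\,a(1-a).
$$

*The integrand.* Since $(a-b)^2S(a)\le V\le S(a)$, the quantity $V$ is of exact order $m$, and $S''=O(m)$ near $a$. By (4.3),
$$
m-S(a+\delta\zeta)=\kappa m\delta\zeta+o(m^{2/3})
$$
uniformly for bounded $\zeta$. Then (4.2) gives $\delta\,(\Phi'/\Phi)(a+\delta\zeta)\to s-\zeta^2$, and so
$$
\Psi_m(\zeta):=\frac{\Phi(a+\delta\zeta)}{\Phi(a)}\longrightarrow e^{s\zeta-\zeta^3/3}\tag{4.4}
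$$
uniformly on bounded sets.

*The contours.* Obtain $L$ from $L_0$ by replacing its part in the disc $|v-a|<\delta$ with the arc of the circle $|v-a|=\delta$ that lies inside $L_0$. Obtain $R$ from $R_0$ in the same way. For large $m$, Lemma 3.2 applies to these curves.

In the variable $\zeta$, the curve $L$ tends to a contour $\mathcal L$, oriented upward. It consists of the rays $\arg\zeta=\pm3\pi/4$, $|\zeta|\ge1$, joined by the unit circle arc through $-1$. The curve $R$ tends to $\mathcal R=-\mathcal L$, oriented downward.

For large $m$ the rescaled curves are at distance at least $1$ from each other. Indeed, for $v$ in a small fixed neighborhood of $a$, we have $\operatorname{Re}\zeta\le-\frac12$ on $L$ and $\operatorname{Re}\zeta\ge\frac12$ on $R$. A point of either loop outside that neighborhood is at distance bounded below from the other curve even before rescaling.

*Passage to the limit.* Rescale all variables in (3.2). The powers of $\delta$ and of $\Phi(a)$ cancel, so the formula keeps its form, with $\Psi_m$ in place of $\Phi$.

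Parametrize the rescaled $L$ and $R$ by signed arc length $u$, measured from $-1$ and $1$ respectively. The parametrizations and their derivatives converge almost everywhere to those of $\mathcal L$ and $\mathcal R$. Also, $|\zeta|$ is comparable to $1+|u|$, uniformly in $m$. By Lemma 4.2, and by (4.4) on the two circular arcs,
$$
|\Psi_m(\zeta)|^{\pm1}\le C_1e^{-\eta_1|u|^3}
$$
on the respective curves, with $C_1,\eta_1>0$ independent of $m$.

By Hadamard's inequality, the squared determinant is at most $k^k$ in modulus. The $k$th term is thus bounded by $C_2^kk^k/k!^2$, which is summable. Dominated convergence shows that $P(H(m,n)\le h)$ tends to
$$
\sum_{k\ge0}\frac1{k!^2}\oint_{\mathcal L^k}\oint_{\mathcal R^k}\det\Big[\frac1{\omega_i-\zeta_j}\Big]^2\prod_{j=1}^ke^{s\zeta_j-\zeta_j^3/3}\,e^{\omega_j^3/3-s\omega_j}\,d\omega_j\,d\zeta_j.\tag{4.5}
$$

*Identification of the limit.* Since $\operatorname{Re}(\omega_i-\zeta_j)\ge1$, identity (1.3) gives
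$$
\det\Big[\frac1{\omega_i-\zeta_j}\Big]=\frac1{k!}\int_{(0,\infty)^k}\det[e^{-x_l\omega_i}]\,\det[e^{x_l\zeta_j}]\,dx.
$$
Insert this for both copies of the determinant in (4.5), with variables $x$ and $y$. All integrals converge absolutely. Integrate over the $\zeta_j$ and over the $\omega_j$ by (1.3), using the standard representations
$$
\oint_{\mathcal L}e^{x\zeta-\zeta^3/3}\,d\zeta=\operatorname{Ai}(x)=-\oint_{\mathcal R}e^{\omega^3/3-x\omega}\,d\omega .
$$
The $k$th term of (4.5) becomes
$$
\frac{(-1)^k}{k!^2}\int_{(0,\infty)^k}\int_{(0,\infty)^k}\det[\operatorname{Ai}(s+x_i+y_j)]^2\,dy\,dx.
$$
By (1.3) in the variables $y$, this is the $k$th term of (1.2). $\square$

*Proof of Theorem 3.* Both
$$
S(a)=\sum_{j=1}^n\frac{p_j(1-p_j)}{(a-p_j)^2}\qquad\text{and}\qquad -S'(a)=\sum_{j=1}^n\frac{p_j(1-p_j)}{(a-p_j)^3}
$$
are sums of $n=\lfloor\alpha m\rfloor$ bounded i.i.d. variables. By the definitions of $a$ and $\kappa$, the summands have means $1/\alpha$ and $\kappa/\alpha$. The law of the iterated logarithm therefore gives (4.3) almost surely, and Proposition 4.3 applies. $\square$

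*Proof of Theorem 2.* Averaging Theorem 3 over the environment shows that $(H-G_n)/m^{1/3}$ converges in distribution. Hence $(H-G_n)/\sqrt m\to0$ in probability. With $X_j=(1-a)p_j/(a-p_j)$, we have
$$
G_n-\ell_a(\alpha)\,m=\sum_{j=1}^n(X_j-EX_j)+O(1).
$$
The $X_j$ are i.i.d. with variance $\tau^2$, so the central limit theorem completes the proof. $\square$

**Remark 1.** The variable of [GTW2] is $z=(v-1)/v$, and this substitution turns the constant $g_0$ of that paper into ours. It also turns equations (3.4) and (3.5) there, which define the centering $c_nm$, into $M'(v)=0$ and $c_nm=M(v)$ with $v\in(\max_jp_j,1)$. On this interval $M''\ge2V$, and $M'(a)=m-S(a)$. Consequently, almost surely,
$$
0\le G_n-c_nm\le\frac{(m-S(a))^2}{4V}=o(m^{1/3}).
$$
As $F_2$ is continuous, Theorem 3 holds with $c_nm$ in place of $G_n$.

**Remark 2.** Independence of the $p_j$ enters the proof of Theorem 3 only through (4.3). The proofs of Theorems 2 and 3 also apply when $n=\alpha m+o(\sqrt m)$, with $o(\sqrt m)$ in place of the error $O(1)$ in the proof of Theorem 2.
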